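# Independent Learners Converge in Bayesian First-Price Auctions Without Exploration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feng, Guruganesh, Liaw, Mehta and Sethi showed that two mean-based bidders with uniform values play the canonical first-price equilibrium with high probability, provided both first bid at random for a long time. We remove this exploration phase and prove almost-sure last-iterate convergence. We also show that their game has a unique coarse correlated equilibrium. For any number of bidders, and a class of priors containing all positive nonincreasing densities, we prove that arbitrary mean-based learners converge to the canonical equilibrium up to an error that vanishes with the grid size. For positive nonincreasing densities, the same holds in time average for all no-regret learners. Different bidders may use different algorithms.

## 1. Model

There are $n\ge2$ bidders. Values and bids lie in $V=\{0,\delta,\dots,1-\delta\}$, where $\delta=1/H$. This is the grid of [1] shifted by $\delta$, which changes no payoff. Write $\lfloor x\rfloor$ for rounding down to $V$.

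Let $F$ be a continuous, strictly increasing distribution function on $[0,1]$ with $F(0)=0$. In each round, bidder $i$ has value $v_i=\lfloor x_i\rfloor$, where the *latent values* $x_i\sim F$ are fresh and independent. The highest bidder wins and pays her bid. Ties are broken uniformly, and overbidding is allowed. The canonical equilibrium of the continuous auction is
$$\beta(x)=x-\frac1{Y(x)}\int_0^xY(y)\,dy,\qquad Y=F^{n-1}.$$

Let $\chi(b;b_{-i})$ be the probability that bid $b$ wins against bids $b_{-i}$. For a profile $s$ of bidding rules $s_i:V\to V$, let $w_i(b;s)$ be the probability that $b$ wins against $s_{-i}$. Put $u_i(v,b;s)=(v-b)w_i(b;s)$.

In round $t$, given the past, the bidders independently use mixed rules $\sigma_{i,t}(\cdot\mid v)$. Equivalently, they draw a pure profile $s_t$ from a product law $\pi_t$ and then see their values. Let
$$S_{i,t}(v,b)=\sum_{\tau\le t}(v-b)\chi(b;b_{-i,\tau}).$$

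The bidders are **mean-based** [1, 2] if, for some sequence $\gamma_t\to0$,
$$S_{i,t}(v,b)<\max_{b'}S_{i,t}(v,b')-\gamma_tt\quad\Longrightarrow\quad\sigma_{i,t+1}(b\mid v)\le\gamma_t .$$
Taking $\gamma_t=1$ for small $t$ permits any initial phase, but none is required.

The bidders have **no regret** if $\limsup \mathrm{Reg}_T/T\le0$, where
$$\mathrm{Reg}_T=\max_{i,v,b}\ \mathbb E\sum_{t\le T}\big[u_i(v,b;s_t)-u_i(v,s_{i,t}(v);s_t)\big].$$
This holds if each bidder runs a no-regret algorithm for each value.

A law $\pi$ on profiles is a **coarse correlated equilibrium** (CCE, in the agent form of [3]) if $\mathbb E_\pi u_i(v,s_i(v);s)\ge\mathbb E_\pi u_i(v,b;s)$ for all $i,v,b$. Under no regret, every limit point of $\frac1T\sum_{t\le T}\mathbb E\pi_t$ is a CCE.

## 2. Previous and new results

### Previous results

- **Feng et al. [1]** treat first-price auctions with $n=2$, uniform values and even $H$. Both bidders must bid uniformly at random for $T_0$ rounds, with $\gamma_t\le1/(4H^3)$ afterwards. Their failure bound at time $t$ is $H\gamma_t+e^{-\Theta(T_0/H^6)}\,\Theta(H^2\log t)$. For fixed $T_0$ it becomes vacuous as $t\to\infty$.
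- **Deng et al. [4]** and **Kolumbus and Nisan [5]** need no exploration, but assume fixed values. **Bichler, Durmann and Oberlechner [6]** show that mean-based play in finite games approaches the correlated rationalizable set.
- **Ahunbay and Bichler [7]** prove, with rates, that CCEs approach $\beta$ as the grid is refined. They require a strongly concave prior and a CCE supported on *symmetric* profiles, so their learning guarantee concerns deterministic self-play. For weakly concave priors such as the uniform one, they give numerical evidence. They also construct collusive CCEs for non-concave priors. Further numerical evidence, for gradient ascent, appears in [8].
- **Bichler, Hierhager and Höhener [9]** prove last-iterate convergence of gradient dynamics for all positive continuous densities when all bidders share one strategy. They leave independent learning open.

### New results

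The first theorem concerns exactly the first-price game of [1]. In the coordinates of [1], the rule $s^*$ below is $\lceil v/2\rceil$.

**Theorem 1.** Let $n=2$, $F(x)=x$, $H$ be even, and $s^*(v)=\lfloor v/2\rfloor$.

(a) For any mean-based bidders, almost surely $\sigma_{i,t+1}(s^*(v)\mid v)\ge1-H\gamma_t$ for all $i,v$ and all large $t$.

(b) The profile $(s^*,s^*)$ is the unique CCE. For arbitrary bidders,
$$\sum_{t\le T}\mathbb P\big(s_t\ne(s^*,s^*)\big)\le24H^4(4+\ln H)\,\mathrm{Reg}_T .$$

(c) For mean-based bidders and any $t$ with $\gamma_t\le1/(2H^2)$,
$$\mathbb P\big(s_{i,t+1}(v)\ne s^*(v)\big)\le H\gamma_t+He^{-t/(32H^4)}+192H^6(4+\ln H)\,\mathrm{Reg}_t/t .$$

For general priors, consider the condition
$$(A_\alpha):\qquad F(x)/x^\alpha\text{ is nonincreasing on }(0,1].$$
It becomes weaker as $\alpha$ grows. Every concave $F$ satisfies $(A_1)$, and every density $f$ with $\sup f/\inf f\le\alpha$ satisfies $(A_\alpha)$. Define
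$$\alpha_n=1+\frac1{16n^3},\qquad\kappa=\int\min(1,\delta/x)\,dF(x),\qquad\omega(\eta)=\min_{0\le x\le1-\eta}\big(F(x+\eta)-F(x)\big).$$
Then $\omega(\eta)>0$ for $\eta>0$, and $\kappa\to0$ as $H\to\infty$.

**Theorem 2.** Let $n\ge2$ and assume $(A_{\alpha_n})$. Let $\eta\in[\delta,\frac12]$ satisfy $\eta\,\omega(\eta)^n>41n^5\kappa$. For any mean-based bidders, almost surely, for all $i,v$ and all large $t$,
$$\sigma_{i,t+1}\big(\{b:|b-\beta(v)|\le5n\eta\}\mid v\big)\ge1-H\gamma_t .$$

So the error tends to $0$ as $H\to\infty$, uniformly in $v$. If the density is also bounded above and away from zero, the error is $O_{n,F}\big((\log H/H)^{1/(n+1)}\big)$.

**Theorem 3.** Let $n\ge2$, and let $\mathrm{Dist}_H$ be the maximum of $\sum_i\mathbb E|s_i(v_i)-\beta(v_i)|$ over all CCEs, symmetric or not.

(a) Under $(A_1)$, $\mathrm{Dist}_H\to0$ as $H\to\infty$.

(b) If $F(x)=x^\alpha$ with $\alpha>1$, then $\liminf_H\mathrm{Dist}_H>0$.

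For no-regret bidders, $\mathrm{Dist}_H$ bounds the long-run average expected distance from $\beta$. Part (a) removes both the symmetry and the strong concavity assumptions from the first-price convergence statement of [7], though it gives no rate.

For $F=x^\alpha$ with $1<\alpha\le\alpha_n$, Theorems 2 and 3(b) together give equilibrium selection: collusive CCEs persist on fine grids, but mean-based learners avoid them.

Section 8 treats the second-price and VCG parts of [1]. We do not claim that $\alpha_n$ or the error rate is optimal. Convergence of independent mean-based learners for arbitrary priors remains open.

**Method.** Certifying uniqueness by a value-weighted sum of deviations to $\beta$ is an idea of [7]. We prove such inequalities for asymmetric profiles, including an exact discrete one. We then turn them into Lyapunov functions, as in the analysis of fictitious play in zero-sum games [10].

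## 3. Fluid paths

Extend $w_i$ and $u_i$ linearly to nonnegative measures $z$ on profiles. A **fluid path** is a Lipschitz path $z(r)$, $0\le r\le1$, with $z(0)=0$ and the following property. For almost every $r$, $\dot z(r)$ is a probability law supported on profiles $s$ in which every $s_i(v)$ maximizes $u_i(v,\cdot\,;z(r))$.

The next lemma is a standard type of stochastic-approximation argument [11].

**Lemma 4.** Suppose that $b$ does not maximize $u_i(v,\cdot\,;z(1))$ for any fluid path $z$. Then mean-based bidders almost surely have $\sigma_{i,t+1}(b\mid v)\le\gamma_t$ for all large $t$.

*Proof.* Let $Z_t=\sum_{\tau\le t}\pi_\tau$, interpolated linearly. Each difference $S_{j,t}(v',b')-u_j(v',b';Z_t)$ is a martingale with bounded increments, so almost surely all of them are $o(t)$. Fix such an outcome, and suppose $\sigma_{i,T+1}(b\mid v)>\gamma_T$ for infinitely many $T$.

By Arzelà–Ascoli, along a subsequence of these $T$, the paths $Z_{rT}/T$ converge uniformly to a Lipschitz path $z(r)$. Its derivative is a probability law almost everywhere.

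Suppose some bid $s_j(v')$ of a profile $s$ is not a best response to $z(r)$, where $r>0$. Then there is $\varepsilon>0$ such that, for large $T$ and $t/T$ near $r$, this bid trails the leader by at least $\varepsilon T>\gamma_tt$. Hence $\pi_{t+1}(s)\le\gamma_t\to0$, and the $s$-coordinate of $z$ is constant near $r$. So $z$ is a fluid path.

Along the subsequence, $b$ trails the leader at time $T$ by at most $\gamma_TT$. It is therefore a best response to $z(1)$, a contradiction. ∎

We will use the following envelope identity. For fixed $v$, almost every $r$, and *every* maximizer $b$ at $z(r)$,
$$\frac d{dr}\max_{b'}u_i(v,b';z(r))=u_i(v,b;\dot z(r)).\tag{1}$$
Indeed, the maximum minus $u_i(v,b;z(\cdot))$ is nonnegative and vanishes at $r$. Its derivative there is zero whenever it exists. The identity also holds for values $v$ off the grid.

## 4. Proof of Theorem 1

In this section we label values and bids by the integers $0,\dots,N$, where $N=H-1=2K+1$. Thus $s^*(j)=\lfloor j/2\rfloor$ with the ordinary floor. Take weights $m_0=3$ and $m_j=1/j$ for $j\ge1$, and put
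$$J(s)=\sum_{i=1}^2\sum_{j=0}^Nm_j\big[u_i(j,s_i(j);s)-u_i(j,s^*(j);s)\big].$$

**Lemma 5.** $J(s)\le-1/(12H^4)$ for every pure profile $s\ne(s^*,s^*)$.

*Proof.* Let $c_j(a)=1-m_j(j-a)$. So $c_0(a)=1+3a$, and $c_j(a)=a/j$ for $j\ge1$. When value $j$ bids $a$ against value $j'$ bidding $a'$, define the pair cost
$$C=\chi(a;a')c_j(a)+\chi(a';a)c_{j'}(a').$$
Let $L(a)=\sum_k\mu_k\chi(k;a)$, where $\mu_k=\sum_{j:s^*(j)=k}m_j(j-k)$. Explicitly, $\mu_0=1$, $\mu_k=1+\frac1{4k+2}$ for $1\le k\le K$, and $\mu_k=0$ for $k>K$. Then
$$H^2J(s)=H^2-\Phi(s),\qquad\Phi(s)=\sum_{\text{all }H^2\text{ value pairs}}C+\sum_{i,j}L(s_i(j)).$$
Since $J(s^*,s^*)=0$, we must show $\Phi(s)\ge\Phi(s^*,s^*)+\varepsilon$, where $\varepsilon=1/(12H^2)$.

*Step 1: separate the pairs.* Let $\psi(a)=a(a-1)/4$, so that $\psi(a+1)-\psi(a)=a/2$. For $j\ge j'$ we claim:

1. If $j'=j$, then $C\ge\frac12(c_j(a)+c_j(a'))$.
2. If $j'=0<j$, then $C\ge a/j+\frac12\mathbf 1_{a=0}$.
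3. If $1\le j'\le j-2$, then $C\ge a/j$.
4. If $1\le j'=j-1$, then $C\ge\dfrac aj+\dfrac{\psi(\min(a'+1,j))-\psi(\min(a,j))}{j(j-1)}$.

The first three follow because the winner bids $\max(a,a')$. For the fourth, there are three cases.

- If $a>a'$, then $C=a/j$ and the numerator is nonpositive.
- If $a=a'$, then $j(j-1)(C-a/j)=a/2$, and the numerator is $a/2$ or $0$.
- If $a<a'$, then $j(j-1)(C-a/j)\ge j(a'-a)$. The numerator is a sum of at most $2(a'-a)$ increments of $\psi$, each below $j/2$.

All four bounds are equalities at $(s^*,s^*)$. Summing them gives $\Phi(s)\ge\sum_{i,j}g_j(s_i(j))$, with equality at $(s^*,s^*)$. Here $g_0=c_0/2+L$ and, for $j\ge1$,
$$g_j(a)=a+\frac a{2j}+\frac{\mathbf 1_{a=0}}2+L(a)-\frac{\psi(\min(a,j))}{j(j-1)}+\frac{\psi(\min(a+1,j+1))}{j(j+1)}.$$
The first $\psi$-term is omitted when $j=1$, and the second when $j=N$.

*Step 2: minimize each $g_j$.* Write $\Delta=g_j(a+1)-g_j(a)$ and $p=2a+2$. Note that $L(a)-L(a+1)=(\mu_a+\mu_{a+1})/2$. Put
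$$t_a=\frac{\mu_a+\mu_{a+1}}2-1+\frac{\mathbf 1_{a=0}}2,\qquad\tau_a=\frac1{8a+4}+\frac1{8a+12}=\frac p{2(p^2-1)}.$$
If $K=0$ then $t_0=0$, and otherwise $t_0=\frac7{12}=\tau_0+\frac14$. For $a\ge1$, we have $t_a=\tau_a$ if $a<K$, and $t_a\le-\frac5{12}$ if $a\ge K$.

Three cases are immediate.

- If $j=0$, then $\Delta\ge\frac32-\frac76=\frac13$.
- If $j=1$ and $a=0$, then $\Delta=\frac16$ (or $\frac12$ when $K=0$).
- If $a\ge j\ge1$, then $\Delta=\frac1{2j}-t_a\ge\frac1{4j}$.

In the remaining case $j\ge2$ and $a<j$, and
$$\Delta=\Xi+(\tau_a-t_a)-\mathbf 1_{j=N}\frac{a+1}{2j(j+1)},\tag{2}$$
where
$$\Xi=\frac1{2j}-\frac a{2j(j-1)}+\frac{a+1}{2j(j+1)}-\tau_a=\frac{(p-j)(j^2p+j-p^2+1)}{2j(j^2-1)(p^2-1)}.$$
For $j\ge3$, the second factor of the numerator is at least $j^2p/3$, because $p\le2j$. For $j=2$ and $p=4$, we have $\Xi=1/30$. Thus $\Xi$ has the sign of $p-j$, and $|\Xi|\ge1/(12j^2)\ge\varepsilon$ unless $p=j$. Therefore:

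- If $a<s^*(j)$, then $p\le j$ and all three terms of (2) are nonpositive. Moreover, $\Delta\le-\varepsilon$ unless $p=j$ and $a\ge1$.
- If $a\ge s^*(j)$ and $j<N$, then $p>j$ and $\Delta\ge\varepsilon$.
- If $a\ge s^*(j)$ and $j=N$, then $\Delta=\frac1{2j}-\frac a{2j(j-1)}-t_a\ge\frac5{12}$.

So $s^*(j)$ minimizes $g_j$. Every other bid exceeds the minimum by at least $\varepsilon$, except for the bid $k-1$ at a value $2k\ge4$.

*Step 3: the exceptional bids.* It remains to treat profiles whose departures from $s^*$ are all of this exceptional kind. Take the least $k$ for which some bidder bids $k-1$ at value $2k$. By minimality, her opponent bids $k-1$ at value $2k-2$. For this pair, bound 3 has slack
$$\frac{k-1}2\Big(\frac1{2k-2}-\frac1{2k}\Big)=\frac1{4k}\ge\varepsilon.\qquad∎$$

We also need that the equilibrium is strict. Against $s^*$, value $j$ bidding $a$ earns $(j-a)\min(2a+1,H)/H^2$. The increments in $a$ of $(j-a)(2a+1)$ are the odd integers $2j-4a-3$, which are positive exactly when $a<s^*(j)$. Overbids earn at most $-1/H^2$. Hence $s^*(j)$ beats every other bid by at least $1/H^2$.

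**Proof of (a).** On a fluid path, let
$$\Lambda(r)=\sum_{i,j}m_j\big[\max_au_i(j,a;z(r))-u_i(j,s^*(j);z(r))\big]\ge0 .$$
Let $\nu_1,\nu_2$ be the marginals of $\dot z(r)$. A bid's payoff depends only on the opponent's marginal. Averaging (1) over the maximizers drawn from $\nu_i$ therefore gives $\Lambda'(r)=\mathbb E_{\nu_1\otimes\nu_2}J$ almost everywhere.

Since $\Lambda(0)=0$ and $\Lambda\ge0$, Lemma 5 forces $\dot z(r)$ to be the point mass at $(s^*,s^*)$ almost everywhere. Strictness and Lemma 4 finish the proof.

**Proof of (b).** A CCE has $\mathbb EJ\ge0$, so Lemma 5 gives uniqueness. In general, $-\mathbb E\sum_{t\le T}J(s_t)\le2\big(\sum_jm_j\big)\mathrm{Reg}_T$ and $\sum_jm_j\le4+\ln H$. Lemma 5 then gives the bound.

**Proof of (c).** Had the opponent always used $s^*$, the lead of $s^*(v)$ over another bid would be a sum of $t$ i.i.d. variables in $[-1,1]$ with mean at least $1/H^2$. By Hoeffding's inequality, all these leads exceed $3t/(4H^2)$, except with probability $He^{-t/(32H^4)}$.

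Each off-equilibrium round changes a lead by at most $2$. By (b) and Markov's inequality, there are fewer than $t/(8H^2)$ such rounds, except with probability $192H^6(4+\ln H)\mathrm{Reg}_t/t$. Outside these two events, all actual leads exceed $t/(2H^2)\ge\gamma_tt$. ∎

## 5. A weighted inequality for $n$ bidders

Assume $(A_\alpha)$ with $1\le\alpha\le\alpha_n$. Then $F$ is absolutely continuous, $xF'\le\alpha F$ almost everywhere, and $\alpha(n-1)\le n$. Consequently,
$$Y(tx)\ge t^nY(x)\ \ (0\le t\le1),\qquad dY\le nY\,\frac{dx}x,\qquad x-\beta(x)\ge\frac x{n+1}.\tag{3}$$
Differentiating $\beta$ gives
$$F\,d\beta=(n-1)(x-\beta)\,dF.\tag{4}$$
In particular, $\beta$ is strictly increasing and $n$-Lipschitz.

Let $b_1,\dots,b_n:[0,1]\to V$ be measurable rules applied to the latent values, with winning probabilities $w_i(\cdot)$. Let $Q_i$ be the distribution function of $b_i(x_i)$, and put
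$$G_i=\prod_{j\ne i}Q_j,\qquad Q=\Big(\prod_jQ_j\Big)^{1/n}.$$
Let $B$ be the highest bid, $X$ the highest latent value, and $X^\circ$ the winner's latent value. Define
$$\mathcal U=\sum_i\int\Big(1-\frac{b_i(x)}x\Big)w_i(b_i(x))\,dF=1-\mathbb E\frac B{X^\circ},\qquad\mathcal D=\sum_i\int\Big(1-\frac{\beta(y)}y\Big)G_i(\beta(y))\,dF .$$
These are the payoffs, weighted by the reciprocal of the value, of the given rules and of deviations to $\beta$ that win ties. We allow $\mathcal U=-\infty$. The following quantities are nonnegative, the second by AM–GM:
$$e_1=\mathbb E\Big[\frac B{X^\circ}-\frac BX\Big],\quad e_2=\int\Big(1-\frac{\beta(y)}y\Big)\Big[\sum_iG_i-nQ^{n-1}\Big](\beta(y))\,dF,\quad e_3=\mathbb E(B-\beta(1))^+.$$
Finally, for a rule $b(\cdot)$, put
$$I_b(y,d)=\int_0^y(b(x)-d)^+\,dY(x)+\int_y^1(d-b(x))^+\,dY(x).$$

**Lemma 6.**

(a) If $\alpha=1$, then $\mathcal D-\mathcal U\ge e_1+e_2+e_3$.

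(b) If every $b_i$ is nondecreasing, then $\displaystyle\mathcal U-\mathcal D\le2(\alpha-1)\sum_i\int I_{b_i}(y,\beta(y))\,\frac{dF(y)}y$.

*Proof.* Symmetrize the profile by setting $a(x)=\min\{b\in V:Q(b)\ge F(x)\}$. Then $a$ is nondecreasing and $a(X)$ has the law of $B$. The rearrangement inequality gives $\mathbb E[B/X]\ge\mathbb E[a(X)/X]$. With $h(x)=F(x)/x$, this yields
$$1-\mathcal U\ge e_1+\frac n{n-1}\int a(x)h(x)\,dY .$$
Using (4), define
$$\Psi(a)=(n-1)\int_{\beta(y)\ge a}\Big(1-\frac{\beta(y)}y\Big)dF(y)=\int_{\beta(y)\ge a}h(y)\,d\beta(y).$$
Since $Q(b)^{n-1}=\int\mathbf 1_{a(x)\le b}\,dY(x)$, Fubini's theorem gives $\mathcal D=e_2+\frac n{n-1}\int\Psi(a(x))\,dY$. It also gives
$$\frac n{n-1}\int\big[\beta h+\Psi(\beta)\big]dY=n\int\frac\beta xY\,dF+n\int\Big(1-\frac\beta x\Big)Y\,dF=1 .$$
Combining these three relations,
$$\mathcal D-\mathcal U\ge e_1+e_2+\frac n{n-1}\int\Gamma(x,a(x))\,dY,\qquad\Gamma(x,a)=\int_{\beta(x)}^a\big[h(x)-h(\beta^{-1}(b))\big]db.\tag{5}$$
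Here $h(\beta^{-1}(b))$ is read as $0$ for $b>\beta(1)$.

If $\alpha=1$, then $h$ is nonincreasing, so $\Gamma(x,a)\ge(a-\beta(1))^+h(x)$. The integral term in (5) is then at least $\mathbb E[(a(X)-\beta(1))^+/X]\ge e_3$. This proves (a).

In general, $dh\le(1-1/\alpha)\,dF/y\le(\alpha-1)\,dF/y$. Hence
$$\Gamma(x,a)\ge-(\alpha-1)\Big[\int_x^1(a-\beta(y))^+\frac{dF(y)}y+\int_0^x(\beta(y)-a)^+\frac{dF(y)}y\Big].$$
So (5) gives $\mathcal U-\mathcal D\le2(\alpha-1)\int I_a(y,\beta(y))\,dF/y$. For nondecreasing rules, $\min_ib_i(x)\le a(x)\le\max_ib_i(x)$ at all but finitely many $x$. Thus $I_a\le\sum_iI_{b_i}$, which proves (b). ∎

## 6. Proof of Theorem 2

Take $\alpha=\alpha_n$. We first show that if $\beta$ is nearly a best response, then the true best response is near $\beta$.

Let $W:V\to(0,1]$ be nondecreasing. For real $x\in[0,1]$, let $U(x)=\max_{b\in V}(x-b)W(b)$, and let $b(x)$ be the least maximizer. Comparison with the bid $0$ shows that all maximizers are below $x$ when $x>0$. At $x=0$ the only maximizer is $0$.

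Maximizers are also *monotone*: if $b,b'$ are maximizers at $x<x'$ respectively, then $b\le b'$. Indeed, adding the two optimality inequalities gives $W(b')\ge W(b)$. If $b'<b$, then $b'$ would be strictly better than $b$ at $x$.

Put $d(y)=\lfloor\beta(y)\rfloor+\delta$ and
$$R(y)=U(y)-(y-d(y))^+W(d(y))\ge0,$$
where the second term is $0$ if $d(y)\ge y$.

**Lemma 7.** If $W(b)\ge Y(b+\delta)/n$ for all $b\in V$, then
$$I_b(y,\beta(y))\le4n^3R(y)+(n+1)\min(y,\delta).$$

*Proof.* The bid $\lfloor(1-1/n)x\rfloor$ and (3) give $U(x)\ge xY(x)/(4n^2)$. Hence
$$W(b(x))\ge Y(x)/(4n^2).\tag{6}$$
Write $d=d(y)$. If $d\ge y$, then $y\le(n+1)\delta$ by (3), and the bound $I_b(y,\beta(y))\le y$ suffices. So assume $d<y$. Since $I_b(y,\cdot)$ is $1$-Lipschitz, it is enough to prove $I_b(y,d)\le4n^3R(y)$. If $b(y)=d$, then $I_b(y,d)=0$.

*Case $b(y)>d$.* Let $\theta=\max\{x:b(x)\le d\}$, so that $d<\theta<y$. On $[\theta,y]$, the function $\varphi(x)=U(x)/(x-d)$ is at least $W(d)$. Almost everywhere,
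$$\varphi'(x)=W(b(x))\frac{b(x)-d}{(x-d)^2}.$$
By (6) and (3),
$$R(y)\ge(y-d)\int_\theta^y\varphi'\,dx\ge\int_\theta^yW(b(x))(b(x)-d)\frac{dx}x\ge\frac{I_b(y,d)}{4n^3}.$$

*Case $b(y)<d$.* Let $a_0<\dots<a_{l-1}$ be the values that $b(\cdot)$ takes in $[b(y),d)$, and let $a_l=d$. For $k<l$, let $\theta_k=\max\{x:b(x)\le a_k\}\ge y$. Optimality of $a_k$ at $\theta_k$ gives $W(a_{k+1})\le W(a_k)\frac{\theta_k-a_k}{\theta_k-a_{k+1}}$. Therefore
$$(y-a_k)W(a_k)-(y-a_{k+1})W(a_{k+1})\ge W(a_k)\frac{(\theta_k-y)(a_{k+1}-a_k)}{\theta_k-a_{k+1}}\ge\frac{(Y(\theta_k)-Y(y))(a_{k+1}-a_k)}{4n^3}.$$
The last step uses (6) and $1-Y(y)/Y(\theta_k)\le n(1-y/\theta_k)$, which follows from (3). Summing over $k$ gives $R(y)\ge I_b(y,d)/(4n^3)$. ∎

Now fix a fluid path $z$. By Lemma 4, it suffices to show that every best response of a value $v$ to $z(1)$ lies within $5n\eta$ of $\beta(v)$.

**Step 1: nobody overbids.** We show by downward induction on $b$ that $w_i(b;z(r))>0$ for all $i$ and all $r>0$. For the top bid, this quantity is at least $r/n$. Suppose the claim holds at some $b>0$. Then every bid of at least $b$ has negative payoff at value $0$. So, under $\dot z$, all bidders of value $0$ bid below $b$, and $w_i(b-\delta;z(r))\ge rY(\delta)/n>0$.

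It follows that best responses never exceed the value. Hence $W_i=w_i(\cdot\,;z(r))/r$ satisfies $W_i(b)\ge Y(b+\delta)/n$. Let $b_i(\cdot)$ and $R_i(\cdot)$ be the associated functions of Lemma 7. They depend on $r$.

**Step 2: a Lyapunov bound.** Let
$$\Lambda(r)=r\sum_i\int R_i(y)\,\frac{dF(y)}y,\qquad\Lambda(0)=0.$$
Each $rR_i(y)/y$ is $2$-Lipschitz in $r$. By (1) and Fubini's theorem, for almost every $r$, with $\nu=\dot z(r)$,
$$\Lambda'(r)=\sum_i\int\Big[\Big(1-\frac{b_i(y)}y\Big)w_i(b_i(y);\nu)-\Big(1-\frac{d(y)}y\Big)^+w_i(d(y);\nu)\Big]dF(y).$$

The law $\nu$ may correlate the bidders. We show that it is nevertheless close to the single profile $(b_1,\dots,b_n)$, to which we apply the notation of Section 5.

Fix $j$ and $b$, and let $\theta=\max\{x:b_j(x)\le b\}$, so that $Q_j(b)=F(\theta)$. By monotonicity, every $s$ in the support of $\nu$ has $s_j(v)\le b$ for $v<\theta$, and $s_j(v)>b$ for $v>\theta$. With $\theta'=\min(\theta+\delta,1)$, condition $(A_\alpha)$ gives
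$$0\le\mathbb P(s_j(v_j)\le b)-Q_j(b)\le F(\theta')-F(\theta)\le2F(\theta')\min(1,\delta/\theta')\le2\kappa .$$
Uniform tie-breaking gives
$$w_i(b)=\int_0^1\prod_{j\ne i}\big((1-t)Q_j(b-\delta)+tQ_j(b)\big)dt,$$
and the same formula holds for the bid distributions of $s$. Hence $|w_i(b;\nu)-w_i(b)|\le2(n-1)\kappa$.

Also, since $\beta(y)<d(y)\le\beta(y)+\delta$,
$$(1-d(y)/y)^+w_i(d(y))\ge(1-\beta(y)/y)\,G_i(\beta(y))-\min(1,\delta/y).$$
Together these give $\Lambda'\le\mathcal U-\mathcal D+4n^2\kappa$. By Lemmas 6(b) and 7,
$$\Lambda'(r)\le\frac1{8n^3}\Big(4n^3\frac{\Lambda(r)}r+n(n+1)\kappa\Big)+4n^2\kappa\le\frac{\Lambda(r)}{2r}+5n^2\kappa .$$
The number $\lambda=\sup_{r>0}\Lambda(r)/r$ is finite. Integrating gives $\lambda\le\lambda/2+5n^2\kappa$, so $\lambda\le10n^2\kappa$. Applying Lemma 7 again, for all $i$ and all $r>0$,
$$\int I_{b_i}(y,\beta(y))\,dF(y)\le41n^5\kappa<\eta\,\omega(\eta)^n.\tag{7}$$

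**Step 3: pointwise bounds.** Suppose $x_0\le1-2\eta$ and $b_i(x_0)\ge\beta(x_0)+(2n+1)\eta$. Then $b_i(x)-\beta(y)\ge\eta$ for all $x\in[x_0,x_0+\eta]$ and $y\in[x_0+\eta,x_0+2\eta]$. This rectangle has $dY\,dF$-measure at least $\omega(\eta)^n$, contradicting (7).

Similarly, suppose $b_i(x_0)\le\beta(x_0)-(2n+1)\eta$ for some $x_0$. Then $x_0\ge2\eta$, and the rectangle $x\in[x_0-\eta,x_0]$, $y\in[x_0-2\eta,x_0-\eta]$ contradicts (7).

Every best response of a value $v$ lies between $b_i(v)$ and $b_i(x)$, for each $x>v$. So it is at least $\beta(v)-(2n+1)\eta$. If $v<1-2\eta$, it is also at most $\beta(v)+(2n+1)\eta$. These bounds hold for every $r>0$.

It remains to bound a best response $b$ of a value $v\ge1-2\eta$ from above. Let $b'$ be the first multiple of $\delta$ strictly above $\beta(1-2\eta)+(2n+1)\eta$. Then $b'\le\beta(v)+(2n+2)\eta$, so we may assume $b>b'$. Along the whole path, $b'$ beats every rival whose latent value is below $1-2\eta$. Hence $W_i(b')\ge Y(1-2\eta)\ge1-2n\eta$, and
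$$v-b\ge(v-b)W_i(b)\ge(v-b')W_i(b')\ge v-b'-2n\eta .$$
Thus $b\le\beta(v)+(4n+2)\eta\le\beta(v)+5n\eta$. ∎

## 7. Proof of Theorem 3

Let $G^*$ be the distribution function of $\beta(x)$ for $x\sim F$. It is continuous.

### Part (a)

Take any sequence of CCEs $\pi$ with $H\to\infty$. It suffices to find a subsequence along which the distance tends to $0$. For each profile $s$, apply Section 5 to the rules $b_i(x)=s_i(\lfloor x\rfloor)$. Put $\bar G_i=\mathbb E_\pi G_i$ and
$$P_i(x)=\mathbb E_\pi\big[(x-b_i(x))w_i(b_i(x))\big],\quad D_i(x)=(x-\beta(x))\bar G_i(\beta(x)),\quad M_i(x)=\sup_{0\le b\le x}(x-b)\bar G_i(b).$$

**Step 1: all slack vanishes.** The quantity $P_i(x)$ is at least the CCE payoff of the value $\lfloor x\rfloor$. That value can deviate to $0$, or to $\lfloor b\rfloor+\delta$ whenever $b<\lfloor x\rfloor$. Hence
$$P_i(x)+2\min(x,\delta)\ge M_i(x)\ge D_i(x).$$
Averaging Lemma 6(a) over $\pi$ gives
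$$\sum_i\int\big[P_i+2\min(x,\delta)-D_i\big]\frac{dF}x+\mathbb E_\pi(e_1+e_2+e_3)\le2n\kappa .$$
All terms on the left are nonnegative, and $1/x\ge1$. Therefore
$$\mathbb E_\pi(e_1+e_2+e_3)\to0,\qquad\int(M_1-D_1)\,dF\to0,\qquad\sum_i\int(P_i-D_i)\,dF\le2n\kappa.\tag{8}$$

**Step 2: the allocation becomes efficient.** Pass to a subsequence along which $M_1-D_1\to0$ $F$-almost everywhere. By Helly's theorem, we may also assume that $\bar G_1\circ\beta$ converges pointwise to a nondecreasing function $g$.

The convex function $\varphi(x)=\sup_y(x-\beta(y))g(y)$ then equals $(x-\beta(x))g(x)$ on a dense set. Since $g$ is monotone and $\varphi/(x-\beta)$ is continuous, equality holds throughout $(0,1)$. So $g$ is a continuous subgradient of $\varphi$, and
$$\varphi'(x)=g(x)=\frac{\varphi(x)}{x-\beta(x)}=\varphi(x)\frac{Y(x)}{\int_0^xY}.$$
Hence $\varphi=c\int_0^xY$ and $g=cY$ for a constant $c$. In particular, $g(0+)=0$.

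For $\varepsilon>0$ and $x\in(0,1)$, Markov's inequality gives
$$\mathbb P(X-X^\circ>\varepsilon)\le\bar G_1(\beta(x))+\frac{\mathbb E_\pi e_1}{\varepsilon\beta(x)} .$$
Letting $H\to\infty$ and then $x\to0$ shows that $X-X^\circ\to0$ in probability.

**Step 3: the bid distributions converge.** By (4), $\mathbb E[X-\beta(X)]=\frac n{n-1}\int F^nd\beta$. Also,
$$\mathbb E\beta(X)=\beta(1)-\int F^nd\beta,\qquad\mathbb EB=\beta(1)-\mathbb E_\pi\int Q(\beta)^nd\beta+\mathbb E_\pi e_3.$$
Consequently,
$$\sum_i\int P_i\,dF=\mathbb E[X^\circ-B]=\mathbb E_\pi\int\Big[Q(\beta)^n+\frac{F^n}{n-1}\Big]d\beta+o(1).$$
By (4) and $y-\beta(y)\le1-\beta(y)/y$,
$$\sum_i\int D_i\,dF\le\frac n{n-1}\,\mathbb E_\pi\int F\,Q(\beta)^{n-1}d\beta+\mathbb E_\pi e_2 .$$
So (8) implies
$$\mathbb E_\pi\int\big[(n-1)Q(\beta)^n+F^n-nF\,Q(\beta)^{n-1}\big]d\beta\le o(1).$$
By AM–GM, the integrand is nonnegative and vanishes only where $Q(\beta)=F$. The measures $d\beta$ and $dF$ are equivalent by (4). Hence $Q(\beta)-F\to0$ in $\pi\otimes F$-measure.

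Since $\mathbb E_\pi e_2\to0$ and $F>0$ on $(0,1]$, the equality case of AM–GM and compactness give $Q_j(\beta)-F\to0$ in measure for each $j$. As $Q_j$ is monotone and $G^*$ is continuous, $\sup_b|Q_j(b)-G^*(b)|\to0$ in $\pi$-probability.

**Step 4: the bids converge.** The gap between the two highest latent values is almost surely positive, and its law does not depend on $H$. By Step 2, the highest latent value therefore wins with probability tending to $1$. Conditioning on $(s,x_i)$ gives $\mathbb E|w_i(b_i(x_i))-Y(x_i)|\to0$.

By Step 3, $w_i(b_i(x_i))-G^*(b_i(x_i))^{n-1}\to0$ in probability. Hence $G^*(b_i(x_i))-F(x_i)\to0$ in probability. Applying the uniformly continuous map $\beta\circ F^{-1}$ gives $\min(b_i(x_i),\beta(1))-\beta(x_i)\to0$ in probability. Finally, $\mathbb E_\pi e_3\to0$ and $|\beta(x_i)-\beta(v_i)|\le n\delta$. All these variables are bounded, so the expected distance tends to $0$. ∎

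### Part (b)

We use the observation of [7] that pooling at zero is profitable under convex priors. Put $k=\alpha(n-1)$, so that $x-\beta(x)=x/(k+1)<x/n$. Choose $\lambda\in(0,\frac12)$ so small that
$$\zeta:=\lambda\Big[\frac{(1-F(2\lambda))^{n-1}}n-\frac1{k+1}\Big]>0 .$$
Call a value *high* if it is at least $\lambda$, and assume $\delta\le\lambda$.

Let $\pi^e$ be a mixed Bayes–Nash equilibrium of the grid game. Let $\pi^c$ be one of the modified game in which high values must bid $0$. Both exist by Nash's theorem. Under $\pi^c$, a high value $v$ earns at least
$$v(1-F(2\lambda))^{n-1}/n\ge v-\beta(v)+\zeta.$$

Suppose $\mathrm{Dist}_H\to0$ along a subsequence. Since $\pi^e$ is a CCE, its winning probabilities converge uniformly to $G^*(b)^{n-1}=\min(1,b/\beta(1))^k$. The unique best response to this limit is $\beta$. By compactness, there is $\xi>0$ such that, for large $H$ in the subsequence, every high value $v$ loses at least $\xi$ under $\pi^e$ by deviating to any $b\le\beta(v)-\zeta$.

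Put $q=\xi/(1+\xi)$. Then $(1-q)\pi^e+q\pi^c$ is a CCE:

- Values that are not high best respond in both components.
- A high value deviating to $b>\beta(v)-\zeta$ gains in neither component.
- A high value deviating to $b\le\beta(v)-\zeta$ gains at most $q-(1-q)\xi=0$.

This CCE has distance at least $q\beta(\lambda)(1-F(2\lambda))$ from $\beta$, a contradiction. ∎

## 8. Second-price and VCG auctions

In the other two parts of the theorem of [1], exploration cannot simply be deleted. In a two-bidder second-price auction, let one bidder always bid $1-\delta$ and the other always bid $0$. Both best respond at every value, so follow-the-leader can stay there forever.

Exploration can, however, be replaced by the usual restriction against overbidding. The argument is iterated dominance, in the spirit of [4, 6].

**Proposition 8.** Consider a VCG position auction with click rates $p_1\ge\dots\ge p_n=0$ and $p_1>0$; this includes the second-price auction. Let values be independent with full support on $V$, and restrict bids to $b\le v$. Then mean-based bidders almost surely satisfy $\sigma_{i,t+1}(v\mid v)\ge1-H\gamma_t$ for all $i,v$ and all large $t$.

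*Proof.* The proof of Lemma 4 applies unchanged. We show by induction on $v$ that, on any fluid path, truthful bidding is the unique best response for all $r>0$. Value $0$ has no other bid.

Suppose the claim holds at $v-\delta$. Then $z(r)$ gives positive weight to the event that all rivals bid $v-\delta$. On this event, bidding $v$ earns $p_1\delta$, bidding $v-\delta$ earns $\delta\sum_jp_j/n<p_1\delta$, and lower bids earn $0$. Truthful bidding is weakly dominant, so it is the unique best response. ∎
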